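# Relation Between Curvature and Holonomy Groups in Superstrings, M and F-theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the holonomy group of an internal space with the group generated by its curvature at one point. For holonomy $SU(3)$, $G_2$, $Spin(7)$, $SU(4)$ or $Sp(2)$ we prove a dichotomy. Either the two groups agree at a generic point, or the second lies everywhere in the fibre of the first over the unit tangent sphere. Of the four fibrations in the first triple exact sequence of Belhaj, Boya and Segui, three relate the two groups on cones. The fourth, $SU(4)\to Spin(7)\to S^6$, never does, even locally. On a closed manifold the two groups agree at a generic point.

**Keywords:** Holonomy groups, Curvature, Exact sequences, Parallel spinors, M-theory, F-theory.

## 1 Introduction

The supersymmetry left after compactification is counted by the holonomy group of the internal space. Belhaj, Boya and Segui [1] arranged the groups needed for superstrings, M-theory and F-theory into three diagrams of fibrations. The first is

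$$
\begin{array}{ccccc}
SU(3)&\longrightarrow&SU(4)&\longrightarrow&S^7\\
\downarrow&&\downarrow&&\parallel\\
G_2&\longrightarrow&Spin(7)&\longrightarrow&S^7\\
\downarrow&&\downarrow&&\\
S^6&=&S^6&&
\end{array}\tag{1}
$$

This is a statement about groups. In this paper we ask which of its rows and columns are realized by a single metric.

A Riemannian manifold has two natural groups at each point $x$. One is the restricted holonomy group $G$. The other is the connected subgroup $H_x$ generated by the curvature operators $R_x(X,Y)$, which Szabó calls the primitive holonomy group [2]. It is $H_x$ that enters the integrability condition $R_{mnpq}\Gamma^{pq}\epsilon=0$. The Ambrose–Singer theorem does not say that $H_x=G$, because it uses curvature transported from every point.

Van Nieuwenhuizen and Warner [3] showed that the first integrability condition is insufficient for Killing spinors on the squashed seven-sphere. Batrachenko, Liu, Varela and Wen [4] explained this as a gap between curvature and generalized holonomy, and remarked that no such gap occurs for Riemannian connections. Passing to the cone shows that one does occur. We determine the form it can take for the following groups.

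| Theory | $n$ | $G$ | Fibre of $G\to S^{n-1}$ | Base of a cone |
|---|---|---|---|---|
| Heterotic string | 6 | $SU(3)$ | $SU(2)$ | $T^{1,1}$ |
| M-theory | 7 | $G_2$ | $SU(3)$ | $SU(3)/T^2$ |
| F-theory | 8 | $Spin(7)$ | $G_2$ | $SO(5)/SO(3)$ |
| F-theory | 8 | $SU(4)$ | $SU(3)$ | $Q^{1,1,1}$ |
| F-theory | 8 | $Sp(2)$ | $Sp(1)$ | $N^{1,1}$ |

A *generic* point means one outside a nowhere dense real analytic subset.

**Theorem 1.** *Let $M$ be a connected Riemannian $n$-manifold, not necessarily complete, whose restricted holonomy group $G$ is in the table.*

*(a) Either $H_x=G$ at a generic point, or at every point $H_x$ fixes a unit tangent vector and so lies in a fibre of $G\to S^{n-1}$.*

*(b) For each $G$ there is a cone on which $H_x$ is the whole fibre at every point.*

*(c) If $M$ is closed, then $H_x=G$ at a generic point.*

Thus both rows and the left column of (1) occur, and the middle column does not. In particular, a metric with holonomy in $Spin(7)$ whose curvature generates $SU(4)$ throughout an open set is locally Kähler.

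**Corollary 2.** *Let $M$ be closed, of any dimension. Suppose its universal cover has a nonzero parallel spinor and no de Rham factor with holonomy $SU(2m)$, $m\ge3$. Then $H_x$ is the restricted holonomy group at a generic point. The solutions of $R_{mnpq}\Gamma^{pq}\epsilon=0$ at that one point are exactly the values of the parallel spinors of the universal cover.*

Part (b) uses known metrics and is the cone version of the phenomenon in [3, 4]. The new content is (a) and (c), where no nondegeneracy of the curvature is assumed. Our use of the Weitzenböck formula to exclude degenerate curvature is modelled on four-dimensional arguments of Derdziński (see [5, Chapter 16]). Bryant has advocated the broader study of special holonomy metrics with algebraically constrained curvature. For compact homogeneous spaces, the counterpart of Proposition 5 below is due to Di Scala, Olmos and Vittone [6].

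Section 2 collects the tools. Section 3 treats cones and closed manifolds, and Section 4 proves the dichotomy. Two degenerate cases are settled in the appendices.

## 2 Special holonomy manifolds

### 2.1 Generalities on curvature and holonomy

Put $V=T_xM$, with orthonormal basis $e_\mu$. We identify vectors with covectors and two-forms with skew endomorphisms, and we extend inner products complex-bilinearly. The *nullity* is $\{X:R(X,\cdot)=0\}$. It is the fixed space of $H_x$. We use two standard facts.

**(F1)** Ricci-flat metrics are real analytic [5, Chapter 5]. Hence every small ball has the holonomy algebra of $M$. At a generic point, $\dim H_x$ is maximal and the dimension of the nullity is minimal.

**(F2)** A Ricci-flat algebraic curvature tensor splits orthogonally into its nullity and irreducible summands of dimension at least four. By Simons' theorem [7], the group it generates on each summand is transitive on the unit sphere. (A non-transitive irreducible holonomy system is symmetric, and then has nonzero scalar curvature.) On a summand of dimension at most seven, the group is therefore the full rotation group, $SU(2)$, $SU(3)$ or $G_2$.

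### 2.2 The curvature of a $Spin(7)$ metric

Let $M^8$ have a parallel $Spin(7)$-structure, and let $E=\Lambda^2_7$. The bundle $E$ acts on $V$ by Clifford multiplication $\gamma$, and $\mathfrak{spin}(7)=\mathfrak{so}(E)=\Lambda^2E$. We regard an element of this algebra both as a two-form on $V$ and as an endomorphism of $E$.

The curvature is a symmetric endomorphism of $\mathfrak{spin}(7)$ lying in the irreducible module of dimension 168 [8]. That is also the module of Weyl tensors in dimension seven. So

$$W(a,b,c,d)=\langle R(a\wedge b),c\wedge d\rangle$$

is a trace-free algebraic curvature tensor on $E$.

An element with rotation angles $a,b,c$ on $E$ has angles $\frac12(a\pm b\pm c)$ on $V$. This gives the following.

**(L1)** A nonzero element has rank at least four on $V$. A nonzero decomposable element $a\wedge b$ is invertible on $V$.

**(L2)** An element $w$ of rank four gives splittings $V=Q\oplus Q^\perp$ and $E=E_3\oplus E_4$. Here $Q$ is its image in $V$ and $E_3$ is its kernel in $E$. The stabilizer of $Q$ is $\mathfrak{so}(E_3)\oplus\mathfrak{so}(E_4)$, and $E_3\wedge E_4\subset Q\wedge Q^\perp$. The simple ideals of $\mathfrak{so}(E_4)$ are $\mathfrak s=\mathfrak{spin}(7)\cap\Lambda^2Q$, which contains $w$, and $\mathfrak{spin}(7)\cap\Lambda^2Q^\perp$.

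**Lemma 3.** *If $w_\mu\in\mathfrak{spin}(7)$ and $\sum e_\mu\wedge w_\mu=0$, then $\sum\gamma(w_\mu f)e_\mu=0$ for every $f\in E$.*

*Proof.* Both expressions are equivariant maps on $V\otimes\mathfrak{spin}(7)=8+48+112$. Their targets, $\Lambda^3V$ and $E\otimes V$, are both $8+48$.

A three-form orthogonal to the image of the first map has all its contractions in $E$. These contractions are degenerate, while nonzero elements of $E$ are invertible, so the three-form is zero. The first map is thus onto, with kernel $112$. The second map vanishes on this kernel. ∎

**Lemma 4.** *Let $\xi=a\wedge b$ be a local section of $\Lambda^2E$ with $R(\xi)=0$. Then, for a universal constant $c$,*

$$\text{(i)}\quad\sum_\lambda e_\lambda\wedge R(\nabla_\lambda\xi)=0,$$

$$\text{(ii)}\quad\sum_{e,f}\big(W_{aeaf}W_{bebf}-W_{aebf}W_{beaf}\big)=c\sum_\lambda\langle R\nabla_\lambda\xi,\nabla_\lambda\xi\rangle,$$

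*where $e,f$ run over an orthonormal basis of $E$.*

*Proof.* We have $(\nabla_\lambda R)\xi=-R\nabla_\lambda\xi$, so (i) is the second Bianchi identity. Differentiating again gives

$$\langle(\Delta R)\xi,\xi\rangle=2\sum_\lambda\langle R\nabla_\lambda\xi,\nabla_\lambda\xi\rangle.$$

For a Ricci-flat metric, $\Delta R$ is a fixed nonzero multiple of $R^2+R^\#$ [9]. The term $R^2$ kills $\xi$. The term $R^\#$ depends only on $R$ and the bracket of $\mathfrak{spin}(7)$, so it can be computed in $\mathfrak{so}(E)$. There $\langle R^\#\xi,\xi\rangle$ is a fixed nonzero multiple of the left side of (ii). ∎

## 3 Cones and compactifications

### 3.1 Cones

We prove Theorem 1(b). The cones over the homogeneous Einstein spaces in the table have the stated holonomy [8, 10]. The curvature of such a cone is the Weyl tensor of its base, extended by zero in the radial direction. Hence $H_x$ is nontrivial and lies in the fibre. For $SU(3)$ and $Sp(2)$, (F2) now shows that it is the whole fibre.

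For $SU(3)/T^2$ and $SO(5)/SO(3)$, the isotropy group of the full isometry group is irreducible. For $Q^{1,1,1}$ it is irreducible on the contact distribution. The nullity of the Weyl tensor is invariant under isotropy. So the nullity of the cone is the radial line, together with the Reeb line in the last case. By (F2), $H_x$ is $SU(3)$, $G_2$ and $SU(3)$ respectively. ∎

### 3.2 Closed manifolds

**Proposition 5.** *A closed simply connected Ricci-flat manifold has zero nullity at a generic point.*

*Proof.* Suppose not. Near a generic point the nullity is a smooth distribution with totally geodesic leaves [6, §2.4]. Take a small hypersurface transverse to a nullity vector, and an orthonormal frame along it with $e_1$ in the nullity. Extend the frame by parallel transport along the geodesics tangent to $e_1$, so that $e_1=\partial_t$.

Both the connection form $\omega$ and the curvature form vanish on $e_1$. Therefore $\omega$ is independent of $t$. The coframe satisfies $\partial_t\theta=\omega e_1$, so it is affine in $t$. It follows that all frame components of all $\nabla^kR$ are rational functions of $t$.

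By analyticity this holds along the whole geodesic, where these components are bounded. The derivative of a bounded rational function tends to zero at infinity. At an accumulation point of the parallel frames we therefore have

$$\nabla_{e_1}\nabla^kR=0\qquad\text{for all }k\ge0.$$

This says that $(e_1,0)$ is a Killing generator. On a simply connected analytic manifold, every Killing generator is the initial value of a global Killing field [11]. By Bochner's theorem this field is parallel, which contradicts $b_1=0$. ∎

In Theorem 1(c) the universal cover is closed, by the Cheeger–Gromoll splitting theorem [5, Chapter 6]. So (c) follows from (a) and Proposition 5.

*Proof of Corollary 2, given Theorem 1.* The universal cover is the product of a Euclidean space and closed irreducible factors with holonomy $SU(m)$, $Sp(m)$, $G_2$ or $Spin(7)$ [5, 12]. It suffices to treat one factor. Its generic nullity is zero.

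On an open dense set, the summands $V_i$ of (F2) are smooth distributions. We show that they are parallel, as in [2]. Let $\beta$ be the block of the connection from $V_i$ to $V_j$, with $i\ne j$. The second Bianchi identity gives $\beta\wedge\Omega_i=\Omega_j\wedge\beta$, where the curvature $\Omega_i$ is a two-form on $V_i$. Evaluating on $X,Y\in V_i$ and $Z\perp V_i$ gives $\beta(Z)\Omega_i(X,Y)=0$, hence $\beta(Z)=0$. Exchanging $i$ and $j$ covers $Z\in V_i$.

So there is one summand, and $H_x$ is transitive on the sphere. The groups $Sp(m)$, $G_2$, and $SU(m)$ with $m$ odd or $m=2$, have no proper connected transitive subgroup. Theorem 1(c) covers $SU(4)$ and $Spin(7)$. ∎

## 4 Relation between the two groups

The main step is the following local statement.

**Proposition 6.** *Let $M^8$ have a parallel $Spin(7)$-structure and zero nullity everywhere. If a unit section $J$ of $E$ is annihilated by all curvature operators, then so is $\nabla_ZJ$ for every $Z$.*

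The conclusion is a closed condition. We may therefore work on open sets where all ranks appearing below are constant.

### 4.1 The derivative of $J$

Put $\alpha=\nabla J:V\to E$ and $\alpha_\mu=\alpha e_\mu$. Define

$$L=\operatorname{im}\alpha,\qquad N=\ker\alpha,\qquad D=(\mathbb RJ\oplus L)^\perp,\qquad r=\dim L\le6.$$

We must show that $R(L\wedge E)=0$.

Since $d^\nabla\alpha=RJ=0$, the tensor $\sigma_{\lambda\mu}=(\nabla_\lambda\alpha)e_\mu$ is symmetric. Applying $d^\nabla$ again gives

$$R(X,Y)\alpha Z+R(Y,Z)\alpha X+R(Z,X)\alpha Y=0,\tag{2}$$

or equivalently

$$\sum_\mu e_\mu\wedge R(\alpha_\mu\wedge b)=0\qquad(b\in E).\tag{3}$$

Let $X\in N$. By (2), $R(X,Y)\alpha Z$ is symmetric in $Y,Z$. Then $\langle R(X,Y)\alpha Z,\alpha Z'\rangle$ is symmetric in $Y,Z$ and skew in $Z,Z'$, so it vanishes. Consequently

$$R(X,Y)\in D\wedge(L\oplus D),\qquad R(\Lambda^2L)\subset\Lambda^2N^\perp,\qquad R(L\wedge E)\big|_{N\times N}=0.\tag{4}$$

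If $r=6$, then $D=0$ and the nonzero space $N$ lies in the nullity, which is excluded.

If $r=5$, write $R(X,e_\mu)=d\wedge u_\mu$, where $d$ spans $D$ and $u_\mu\in L$. Lemma 3 applies by the first Bianchi identity. It gives $\gamma(d)\sum\langle u_\mu,f\rangle e_\mu=0$ for all $f\in L$. Again $N$ lies in the nullity.

Hence $r\le4$. We claim that

$$R(\Lambda^2L)=0.\tag{5}$$

For $r\le3$ this follows from (4) and (L1). For $r=4$ it is proved in Appendix I.

### 4.2 Vanishing of the mixed curvature

Define endomorphisms $B_{\mu\nu}$ of $E$ by

$$\langle B_{\mu\nu}b,c\rangle=W(\alpha_\mu,b,\alpha_\nu,c).$$

By (5) and the first Bianchi identity, they are symmetric operators and are symmetric in $\mu,\nu$. We prove that they vanish.

Equation (3) and Lemma 3, with $f=\alpha_\nu$, give

$$\sum_\mu\gamma(B_{\mu\nu}b)e_\mu=0.\tag{6}$$

We also use the Clifford identity

$$\langle\gamma(b)e_\lambda,\gamma(c)e_\rho\rangle+\langle\gamma(b)e_\rho,\gamma(c)e_\lambda\rangle=2\langle b,c\rangle\delta_{\lambda\rho}.\tag{7}$$

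Pairing (6) with $\gamma(c)e_\nu$ and summing over $\nu$ gives $\sum_\nu B_{\nu\nu}=0$.

Choose the frame with $\nabla e_\mu=0$ at the point considered. By (5), Lemma 4 applies to $\xi_{\mu\nu}=\alpha_\mu\wedge\alpha_\nu$, whose derivative is

$$\nabla_\lambda\xi_{\mu\nu}=\sigma_{\lambda\mu}\wedge\alpha_\nu+\alpha_\mu\wedge\sigma_{\lambda\nu}.$$

Part (i) and Lemma 3, with $f=\alpha_\rho$, show that

$$\Theta_{\nu\rho\mu}=\sum_\lambda\gamma(B_{\nu\rho}\sigma_{\lambda\mu})e_\lambda$$

is symmetric in $\nu,\mu$. It is therefore totally symmetric.

Put $t_{\nu\mu}=\sum_\lambda B_{\nu\lambda}\sigma_{\lambda\mu}$ and $h=\sum_\lambda\sigma_{\lambda\lambda}$. From (6), (7) and the symmetry of $\sigma$,

$$\sum_\rho\langle\Theta_{\nu\rho\mu},\gamma(c)e_\rho\rangle=2\langle t_{\nu\mu},c\rangle,\qquad\sum_\rho\langle\Theta_{\nu\mu\rho},\gamma(c)e_\rho\rangle=\langle B_{\nu\mu}h,c\rangle.$$

Thus $2t_{\nu\mu}=B_{\nu\mu}h$. It follows that

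$$\Xi:=\sum_{\nu,\mu}\langle t_{\nu\mu},\sigma_{\nu\mu}\rangle=\tfrac12\sum_\nu\langle h,t_{\nu\nu}\rangle=\tfrac14\sum_\nu\langle h,B_{\nu\nu}h\rangle=0.$$

Now sum Lemma 4(ii) for $\xi_{\mu\nu}$ over $\mu,\nu$, and use $\sum B_{\nu\nu}=0$. The left side is $-\sum|B_{\mu\nu}|^2$ and the right side is $-2c\,\Xi$. Hence $B=0$, that is,

$$R(L\wedge E)\subset\mathfrak{so}(D).\tag{8}$$

### 4.3 End of the proof

By (4), the elements of $R(L\wedge E)$ have rank at most $2r$ on $V$.

- If $r\le1$, they vanish by (L1).
- If $r=3$, they are decomposable by (8), so they vanish by (L1).
- If $r=4$, let $d_1,d_2$ be an orthonormal basis of $D$, and let $u\in L$. Tracelessness gives $0=\sum_eW(u,e,d_1,e)=W(u,d_2,d_1,d_2)$. By (8), $R(u\wedge d_2)=0$. The same holds for $d_1$.
- If $r=2$, they vanish by Appendix II.

This proves Proposition 6. ∎

*Proof of Theorem 1(a).* Suppose that the nullity vanishes somewhere, and hence generically. If $n=6$ or $7$, (F2) allows only one summand and gives $H_x=G$.

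If $n=8$, there is locally a parallel $Spin(7)$-structure. Let $K\subset E$ be the nullity of $W$. Take a ball where $K$ has constant rank and $R$ has zero nullity. There $K$ is parallel, by Proposition 6. It is also flat, so the holonomy algebra lies in $\mathfrak{so}(K^\perp)$.

Apply (F2) to $W$. Since $\dim E=7$, there is one summand. The Lie algebra of $H_x$ is thus $\mathfrak{so}(K^\perp)$, $\mathfrak{su}(2)$, $\mathfrak{su}(3)$ or $\mathfrak g_2$. The last three fix a vector of $V$, by the sequence $G_2\to Spin(7)\to S^7$, and are excluded. So $H_x=G$ on the ball, and by (F1) at a generic point. ∎

The two sides of (1) are thus separated by the curvature. The stabilizers of a tangent vector appear on cones, and compactness removes them. The stabilizer $SU(4)$ of a vector of $E$ is removed by the local equations alone.

Three questions remain open here. We have not classified the metrics with nonzero nullity. For holonomy $SU(2m)$ with $m\ge3$, our argument on closed manifolds leaves the alternative $H_x=Sp(m)$. We have also not treated holonomy $SO(7)$ or $SO(8)$, which belong to the other two diagrams of [1].

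## Appendix I: Rank four

Suppose that $r=4$ and $R(\Lambda^2L)\ne0$ on an open set. By (4), (L1) and (L2),

$$N^\perp=Q,\qquad R(\Lambda^2L)\subset\mathfrak s,\qquad J\in E_3.$$

Put $\xi=d_1\wedge d_2$ for an orthonormal basis of $D$, and $d=(d_1+id_2)/\sqrt2$. The spaces $V^+=\ker\gamma(d)=\operatorname{im}\gamma(d)$ and $V^-=\overline{V^+}$ are the isotropic eigenspaces of $\xi$. Each $\gamma(u)$ with $u\perp D$ preserves them, and $L\wedge d\subset\Lambda^2V^+$.

**Step 1: the position of $D$.** For $X\in N$, use (4) to write

$$R(X,Y)=f_X(Y)\wedge d+\overline{f_X(Y)}\wedge\bar d+c_X(Y)\xi,\qquad f_X(Y)\in L_{\mathbb C}.$$

Apply Lemma 3 to $R(X,e_\mu)$.

With $f=u\in L$ we get $\gamma(d)z+\gamma(\bar d)\bar z=0$, where $z=\langle f_X,u\rangle$. The two terms lie in $V^+$ and $V^-$, so $z\in V^+$.

With $f=\bar d$ we find that $\sum\gamma(f_X(e_\mu))e_\mu\in V^+$ is a nonzero constant times $\gamma(\bar d)c_X\in V^-$. So the real vector $c_X$ lies in $V^-$, and $c_X=0$.

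By (2), the form $S_X(Y,Z)=\langle f_X(Y),\alpha Z\rangle$ is symmetric. It therefore lies in $\mathrm{Sym}^2P$, where $P=Q_{\mathbb C}\cap V^+$. It determines $R(X,\cdot)$, so $X\mapsto S_X$ is injective on the four-dimensional space $N$.

Hence $\dim_{\mathbb C}P\ge2$, and $Q_{\mathbb C}=P\oplus\bar P$ is preserved by $\xi$. Since $\xi$ is decomposable, (L2) gives $D\subset E_3$ or $D\subset E_4$.

**Step 2: the case $D\subset E_3$.** Here $L=E_4$. Since $c_X=0$, we have $R(\xi)\in\mathfrak s\subset\Lambda^2L$. But $R(\xi)$ is orthogonal to $\Lambda^2L$, because $R(\Lambda^2L)\subset\mathfrak s$. Thus $R(\xi)=0$, and by symmetry

$$R(L\wedge D)\subset L\wedge D\subset Q\wedge Q^\perp.$$

By Step 1, contracting $R(u\wedge\bar d)$ with any $X\in N$ gives an element of $V^+$. Therefore

$$R(L\wedge\bar d)\subset L\wedge d.\tag{9}$$

Since $\langle\nabla d,J\rangle=0$, we can write

$$\nabla\xi=\eta^++\eta^-+\text{conjugate},\qquad\eta^\pm\in V^\pm\otimes(L\wedge\bar d).$$

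The $V^-\otimes\Lambda^2V^+$ component of Lemma 4(i) gives $R\eta^-=0$. As $V^+$ and $L\wedge d$ are isotropic, the right side of Lemma 4(ii) vanishes.

Put $C_{ab}=W(d_a,\cdot,d_b,\cdot)$. By $R(\xi)=0$ and (9), we have $C_{12}=C_{21}$ and $C_{22}=-C_{11}$. The left side of Lemma 4(ii) is then $-|C_{11}|^2-|C_{12}|^2$. So $R(L\wedge D)=0$ and $f_X=0$. This contradicts zero nullity.

**Step 3: the case $D\subset E_4$.** Choose null bases $u,\bar u$ of $(E_3\cap L)_{\mathbb C}$ and $p,\bar p$ of $(E_4\cap L)_{\mathbb C}$. Normalize $\langle u,\bar u\rangle=\langle p,\bar p\rangle=1$, and arrange that $p\wedge d\in\mathfrak s_{\mathbb C}$.

Let $v_{\pm\pm\pm}$ be the weight basis of $V_{\mathbb C}$, with signs referring to $u,p,d$. Then $P$ is spanned by $k_1=v_{+++}$ and $k_2=v_{-++}$. Up to nonzero factors, $p\wedge d=k_1\wedge k_2$ and

$$u\wedge d=k_1\wedge v_{+-+},\qquad u\wedge p=k_1\wedge v_{++-},$$

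$$\bar u\wedge d=k_2\wedge v_{--+},\qquad\bar u\wedge p=k_2\wedge v_{-+-}.$$

The four second factors form a basis of $N_{\mathbb C}$.

By Step 1, the $Q\wedge Q^\perp$ part of each form in $R(L\wedge\bar d)$ lies in $P\wedge N_{\mathbb C}$. It is therefore a combination of these four forms. Since $R(N,\cdot)\subset L\wedge D$, we obtain $a_i,b_i\in L_{\mathbb C}$ with

$$R(\bar u\wedge\bar d)=a_1\wedge d,\qquad R(\bar u\wedge\bar p)=b_1\wedge d,$$

$$R(u\wedge\bar d)=a_2\wedge d,\qquad R(u\wedge\bar p)=b_2\wedge d.$$

Let $\alpha^*:L\to Q$ be the adjoint isomorphism. Symmetry of $S_X$ gives $\alpha^*a_i,\alpha^*b_i\in\mathbb Ck_i$. Also $b_i\in\mathbb Cp$, because $R(\Lambda^2L)\subset\mathfrak s$. Equation (3) for the vector $\bar p$ reads

$$\alpha^*u\wedge R(\bar u\wedge\bar p)+\alpha^*\bar u\wedge R(u\wedge\bar p)+\alpha^*\bar p\wedge R(p\wedge\bar p)=0.\tag{10}$$

Suppose $b_1=b_2=0$. Then (10) and (L1) give $R(p\wedge\bar p)=0$. Equation (3) for $\bar u$ likewise gives $R(u\wedge\bar u)=0$. So $R(\Lambda^2L)=0$, contrary to assumption.

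After exchanging $u$ and $\bar u$ if necessary, we may thus assume $b_1\ne0$. Then $\alpha^*p\in\mathbb Ck_1$, so $a_1\in\mathbb Cp$ and $b_2=0$. Moreover $a_2\ne0$, since otherwise every $S_X$ would lie in $\mathbb Ck_1^2$.

The vectors $p,\bar p,a_2$ are independent, because $k_1,\bar k_1,k_2$ are. Symmetry of $R$ gives $\langle a_2,\bar u\rangle=\langle a_1,u\rangle=0$, so $a_2$ has no $u$-component. Hence $u,p,\bar p,a_2$ are independent.

But wedging (10) with $\alpha^*\bar p$ gives $\alpha^*u\wedge\alpha^*\bar p\wedge k_1\wedge k_2=0$. This contradiction proves (5). ∎

## Appendix II: Rank two

Suppose that $r=2$, that (5) and (8) hold, and that $R(L\wedge D)\ne0$ on an open set. Its nonzero elements have rank four, and their images contain $N^\perp$. So they lie in one ideal $\mathfrak s$ as in (L2), with

$$E_3=\mathbb RJ\oplus L,\qquad E_4=D,\qquad N^\perp\subset Q.$$

Identify $E_3=\mathfrak{su}(2)$ and $D=Q=Q^\perp=\mathbb C^2$, and put $j(x_1,x_2)=(-\bar x_2,\bar x_1)$. Choose an adapted coframe $(p,q)$ on $Q\oplus Q^\perp$, with $p=(k,y)$ and $N^\perp$ spanned by $k,\bar k$. In this coframe a $\mathfrak{spin}(7)$-connection has the form

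$$
\Gamma=\begin{pmatrix}\omega+iA+\mu j&\Phi\\-\Phi^*&\omega+iA'+\nu j\end{pmatrix},\qquad\Phi=T+T'j.
$$

Here $\omega$ is $\mathfrak{su}(2)$-valued, $A,A'$ are real, $\mu,\nu$ are complex, and $T,T'$ are $\mathfrak{sl}(2,\mathbb C)$-valued. Up to a constant, $\Phi$ sends $u\in E_3$ to $(\langle T,u\rangle,\langle T',u\rangle)\in D$. We have $jTj^{-1}=-T^\dagger$. Our conventions are $d(p,q)=-\Gamma\wedge(p,q)$ and $\Omega=d\Gamma+\Gamma\wedge\Gamma$.

Since $\nabla J\in L$, the forms $T,T'$ take values in $L_{\mathbb C}$. The $D$-component of $d^\nabla\alpha=0$ is

$$\langle T\wedge\alpha\rangle=\langle T'\wedge\alpha\rangle=0.\tag{11}$$

Thus $\Phi=k\Phi_1+\bar k\Phi_2$.

By (5), $\Omega_{11}$ and $\Omega_{22}$ have no $\mathfrak{so}(E_3)$-part. The elements of $\mathfrak s$ that vanish on $N\times N$ are spanned by $k\wedge y$ and its conjugate. Hence

$$\Omega_{12}=(\bar k\wedge\bar y)\Lambda+(k\wedge y)\Lambda'$$

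for real-linear maps $\Lambda,\Lambda'$.

**Step 1: the first Bianchi identity.** In $\Omega_{21}\wedge p+\Omega_{22}\wedge q=0$ the two terms vanish separately, since only the second involves $q$. The first gives $\Lambda'=0$. The second shows that $\Omega_{22}$ is a two-form on $Q^\perp$.

Put $(z_1,z_2)=\Lambda q$. The equation $\Omega_{11}\wedge p+\Omega_{12}\wedge q=0$ then determines all terms of $\Omega_{11}$ that involve $q$:

$$\Omega_{11}=-(\bar k\wedge z_1+\bar y\wedge z_2)j+(\text{a two-form on }Q).$$

**Step 2: the second Bianchi identity.** Its off-diagonal block is

$$d\Omega_{12}=\Omega_{11}\wedge\Phi+\Omega_{12}\wedge\Gamma_{22}-\Gamma_{11}\wedge\Omega_{12}-\Phi\wedge\Omega_{22}.$$

The terms with two factors of $q$ give $\Phi\wedge\Omega_{22}=0$. As $\Omega_{12}\ne0$, we may shrink the open set so that $\Phi\ne0$. Nonzero values of $\Omega_{22}$ are invertible on $Q^\perp$, so $\Omega_{22}=0$. A vector in $\ker\Lambda$ would now lie in the nullity. Therefore $\Lambda$ is invertible.

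Put $\Pi=j\Phi_2$, and compare the terms containing $k$, $\bar y$ and one factor of $q$. On the left they give $-k\wedge(\Pi q)_2\wedge\bar y\,\Lambda$. On the right they give $k\wedge z_2\wedge\bar y\,\Pi$. So

$$(\Pi q)_2\,\Lambda+(\Lambda q)_2\,\Pi=0.$$

Evaluating on a vector with $(\Lambda q)_2=1$ gives $\Pi=-c\Lambda$, where $c=(\Pi q)_2=-c$. Thus $\Phi_2=0$.

Let $e\in L_{\mathbb C}$ satisfy $\langle e,\alpha\rangle=k$. The matrices $e$ and $e^\dagger$ are independent. By (11), both $T$ and $T'$ are multiples of $ek$. Rotating $q$, we may assume

$$T'=0,\qquad T=T_1k,\qquad0\ne T_1\in\mathbb Ce.$$

Write $\Lambda=Y+Y'j$. Then (2) and $RJ=0$ give $Y,Y'\in\mathbb Ce^\dagger$.

**Step 3: the remaining structure equations.** We now have

$$\Omega_{12}=\mathcal DT+(T\wedge\nu-\mu\wedge T^\dagger)j,$$

$$\mathcal DT=dT+\omega\wedge T+T\wedge\omega+i(A-A')\wedge T.$$

Modulo $k$, the complex-linear part reads $T_1\,dk\equiv(\bar k\wedge\bar y)Y$. Independence of $e$ and $e^\dagger$ gives $dk\equiv0$ and $Y=0$, so $\mathcal DT=0$. The antilinear part gives $k\wedge\nu=0$ and $\mu=\varphi\bar y+c'\bar k$, with $\varphi\ne0$.

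The equations for $p$ are

$$dk=-(\omega_{11}+iA)\wedge k-\omega_{12}\wedge y+\mu\wedge\bar y-(T\wedge q)_1,$$

$$dy=-\omega_{21}\wedge k-(\omega_{22}+iA)\wedge y-\mu\wedge\bar k-(T\wedge q)_2.$$

Since $dk\equiv0$ modulo $k$, we get $c'=0$ and $\omega_{12}=wk+w'y$ for some functions $w,w'$.

The equation $\Omega_{22}=0$ gives

$$d\omega+\omega\wedge\omega=\tfrac12[T_1,T_1^\dagger]\,k\wedge\bar k,\qquad dA'\wedge k=0.\tag{12}$$

Modulo $k$ and $y$, the $(1,2)$ entry of the first equation is $-w'\varphi\,\bar y\wedge\bar k\equiv0$. Hence $w'=0$. Applying $\mathcal D$ to $\mathcal DT=0$ and using (12) gives $dA\wedge k=0$.

Finally,

$$\Omega_{11}=i\,dA-\mu\wedge\bar\mu-\tfrac12\operatorname{tr}(T\wedge T^\dagger)+(d\mu+2iA\wedge\mu)j.$$

In the first row of $\Omega_{11}\wedge p+\Omega_{12}\wedge q=0$, the coefficient of $k\wedge\bar k\wedge\bar y$ comes only from $-\varphi\,d\bar y\wedge\bar y$. It equals $-\varphi w$, so $w=0$.

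Thus $\omega$ is diagonal, and by (12) so is $[T_1,T_1^\dagger]$. This commutator is a nonzero multiple of $J$, because the real and imaginary parts of $T_1$ span $L$. So $J$ is a constant diagonal matrix in our frame, and $\alpha=dJ+[\omega,J]=0$. This contradicts $r=2$. ∎
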